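\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Wr}{\operatorname{Wr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Bochner's problem in every order and codimension]{Bochner's problem in every order and codimension: optimal finite criteria and the limits of the Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bochner-type theorem of G\'omez-Ullate, Kamran and Milson to operators of any order and to any number of missing degrees, assuming only finitely many eigenpolynomials. If an operator of order $\rho$ has eigenpolynomials of all but $m$ of the degrees $0,\dots,n$, and $n\ge(\rho+1)m+\rho$, then it has eigenpolynomials of all large degrees and preserves a space defined by at most $m$ one-point conditions. The bound is optimal for all $\rho$ and $m$. In order two, such exceptional operators are known to be Darboux transforms of operators with polynomial coefficients. We show that this property holds precisely when the order is at most two or the coefficients grow at most linearly. In every order $\rho\geq3$, Darboux transformations cannot even reduce the number of missing degrees to a bounded one.
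\end{abstract}

\maketitle

\section{INTRODUCTION AND STATEMENT OF RESULTS}

Which linear differential operators have polynomial eigenfunctions of every degree, or of nearly every degree? To fix the terms of this old question, let $D=d/dx$ and consider an operator of order $\rho\ge1$,
\begin{equation}\label{eq:T}
T=p_\rho D^\rho+\dots+p_1D+p_0,\qquad p_j\in\Cset(x),\quad p_\rho\ne0 .
\end{equation}
By Cramer's rule, rationality of the coefficients is automatic once $T$ has $\rho+1$ independent eigenpolynomials. An integer $j\ge0$ is a \emph{missing degree} if $T$ has no eigenpolynomial of degree exactly $j$. We call $T$ \emph{exceptional} if only finitely many degrees are missing, possibly none. The starting point of the subject is the following fact, obtained in \cite{Bo} for $\rho=2$; the same induction works in every order.

\begin{thm}[Bochner]
If no degree is missing, then every $p_j$ is a polynomial of degree at most $j$.
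\end{thm}

\noindent Operators of this form are called \emph{Bochner operators}.

G\'omez-Ullate, Kamran and Milson \cite[Theorem 1.2]{GKM10} determined the second-order operators for which $0$ is the only missing degree. Apart from the trivial case where the eigenpolynomials share a root, these operators preserve a space of the form $\{y: y'(b)+ay(b)=0\}$. The proof rests on a classification, for $n\ge5$, of the hyperplanes in $\cP_n=\langle1,x,\dots,x^n\rangle$ that admit a second-order operator not preserving $\cP_n$.

For more missing degrees, the same authors proposed in \cite{GKM13} that everything is generated by Darboux transformations. Say that $T$ is \emph{Darboux connected} to $T_0$ if $TL=LT_0$ for a non-zero differential operator $L$ with rational coefficients. The strongest published result in this direction is due to Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM19}; see also \cite[Theorem 2.36]{CY}.

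\begin{thm}[\cite{GGM19}]\label{thm:GGM}
Every exceptional operator of order two is Darboux connected to a Bochner operator.
\end{thm}

\noindent It underlies the classification of exceptional Jacobi polynomials in \cite{GGM24}. Casper and Yakimov \cite{CY} consider exceptional operators of any order and record the Darboux property for orders at most two. Higher orders have mostly been studied together with an orthogonality relation or a recurrence of fixed length; see \cite{CS,Ca} for recent classifications. We impose neither.

These results leave two questions. How many eigenpolynomials are really needed to force an operator to be exceptional? And what happens in order greater than two? We answer both. The following notion replaces the condition $y'(b)+ay(b)=0$.

\begin{definition}
A \emph{one-point condition of order $g$} at $b\in\Cset$ is an equation $\sum_{i=0}^g c_i\,y^{(i)}(b)=0$ with $c_g\ne0$. On $\cP_n$, a one-point condition at $\infty$ is a one-point condition at $0$ imposed on $x^ny(1/x)$. A system of one-point conditions is \emph{$\rho$-admissible} if, at each point, the orders $g_1<g_2<\cdots$ of its conditions are distinct and satisfy $g_i<\rho i$.
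\end{definition}

The degree of a rational function is the degree of its numerator minus that of its denominator. If $\deg p_j\le j$ for all $j$, then there is a polynomial $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
Tx^j=\Lambda(j)\,x^j+O(x^{j-1}),\qquad x\to\infty .
\end{equation}
Our extension of Bochner's theorem reads as follows.

\begin{thm}\label{thm:finite}
Let $T$ have order $\rho$. Suppose that at most $m$ of the degrees $0,1,\dots,n$ are missing, where
\begin{equation}\label{eq:bound}
n\ge(\rho+1)m+\rho .
\end{equation}
Then $T$ is exceptional. More precisely:
\begin{enumerate}
\item[(i)] $p_\rho$ is a polynomial, $\deg p_j\le j$ for all $j$, and $\Lambda$ is not constant;
\item[(ii)] $T$ preserves a subspace of $\Cset[x]$ defined by a $\rho$-admissible system of $\mu\le m$ conditions;
\item[(iii)] $T$ has an eigenpolynomial of every degree $j\ge\rho\mu$ such that $\Lambda(j)\neq\Lambda(i)$ for $0\le i<j$.
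\end{enumerate}
If $\rho\ge2$, $m\ge1$ and $p_\rho$ is known to be a polynomial, then \eqref{eq:bound} can be replaced by
\begin{equation}\label{eq:bound2}
n\ge\rho m+\rho-1 .
\end{equation}
Both bounds are optimal for all $\rho$ and $m$: if $n$ is one less, $T$ need not be exceptional.
\end{thm}

\noindent\textbf{Remark 1.}
For $\rho=2$, the conclusion of Theorem \ref{thm:GGM} therefore holds as soon as at most $m$ of the degrees $0,\dots,3m+2$ are missing. In the setting of \cite{GKM10}, eigenpolynomials of degrees $1,\dots,5$ are enough. Those of degrees $1,\dots,4$ are not, as we show in Section \ref{sect:finite}.

\medskip
The mechanism behind Theorem \ref{thm:finite} concerns invariant subspaces. For $M\subset\cP_n$, let $\cD_\rho(M)$ be the space of operators of order at most $\rho$, with rational coefficients, that preserve $M$.

\begin{thm}\label{thm:subspace}
Let $M\subset\cP_n$ have codimension $m$, and assume \eqref{eq:bound}. Then $M$ lies in a subspace $\widehat M\subset\cP_n$, defined by a $\rho$-admissible system of at most $m$ conditions on the Riemann sphere, such that
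\[ \cD_\rho(M)\subset\cD_\rho(\widehat M). \]
In particular, if $M$ satisfies no one-point condition of order less than $\rho$, then $\cD_\rho(M)\subset\cD_\rho(\cP_n)$. For every $m\geq1$ this is false when $n=(\rho+1)m+\rho-1$.
\end{thm}

\begin{cor}\label{cor:hyper}
Let $n\ge2\rho+1$ and let $M\subset\cP_n$ be a hyperplane. Then $\cD_\rho(M)\not\subset\cD_\rho(\cP_n)$ if and only if $M$ is defined by a one-point condition of order less than $\rho$.
\end{cor}

\noindent The case $\rho=2$ is the classification of hyperplanes in \cite[Theorems 1.4 and 4.1]{GKM10}, with its bound $n\ge5$.

It is natural to expect that Theorem \ref{thm:GGM} also extends to every order. This is false, and we can say exactly where. Call $s=\max_j\deg p_j$ the \emph{coefficient degree} of $T$. By Theorem \ref{thm:finite}(i), an exceptional operator has $1\le s\le\rho$.

\begin{thm}\label{thm:darboux}
\textup{(a)} Let $1\le s\le\rho$. If $s=1$ or $\rho=2$, then every exceptional operator of order $\rho$ and coefficient degree $s$ is Darboux connected to a Bochner operator. For every other pair $(\rho,s)$, there is such an exceptional operator that is not Darboux connected to any operator with polynomial coefficients.

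\textup{(b)} For every $\rho\ge3$ and every $m\geq 0$, there is an exceptional operator of order $\rho$ that is not Darboux connected to any operator with at most $m$ missing degrees.
\end{thm}

\noindent The case $\rho=2$ of (a) is Theorem \ref{thm:GGM}, which we quote. All other cases are proved here. The failure already occurs for one of the spaces introduced in \cite{GKM10}.

\begin{prop}\label{prop:example}
The third-order operator
\begin{equation}\label{eq:example}
T=x^2D^2+(D-1)^3-\frac3x\,(D-1)^2+\frac3{x^2}\,(D-1)
\end{equation}
has eigenpolynomials $x+1,\ 2x^2+3x+3,\ \dots$ of every degree $j\ge1$, with eigenvalues $j^2-j-1$. It is not Darboux connected to any operator with polynomial coefficients.
\end{prop}

\noindent\textbf{Remark 2.}
We give no classification below the bounds \eqref{eq:bound} and \eqref{eq:bound2}. In particular, operators with infinitely many missing degrees are not classified here.

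\medskip
\noindent\textbf{Remark 3.}
Several of our tools come from earlier work. Orders of vanishing and their gaps were used for second-order operators on infinite-dimensional spaces in \cite{GKM13,GGM19}, and invariant spaces of monomials were studied in \cite{PT}. Spaces defined by one-point conditions are the primary decomposable subspaces of Cannings and Holland \cite{CH}. Lemma \ref{lem:dual} is a form of Wilson's bispectral involution \cite{Wi,BW}, and the removal of factors in Lemma \ref{lem:conj} follows \cite{Ob,GGM19}. The second-order operators of Section \ref{sect:darboux} satisfy the trivial monodromy condition of Duistermaat and Gr\"unbaum \cite{DG}, and resemble the potentials of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}.

\section{ONE-POINT CONDITIONS AND THE HULL OF A SUBSPACE}

We first construct the space $\widehat M$. It depends only on $M$ and $\rho$.

For $b\in\Cset$, put $z=x-b$ and $\cO_b=\Cset[[z]]$. For $b=\infty$, put $z=1/x$ and embed $\cP_n$ in $\cO_\infty=\Cset[[z]]$ by $y\mapsto z^ny(1/z)$. This substitution preserves the order of an operator and the rationality of its coefficients. Hence local statements about finite points also apply at $\infty$.

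\begin{lem}\label{lem:indep}
A $\rho$-admissible system of $\mu$ conditions is linearly independent on $\cP_n$ whenever $n+1\ge\rho\mu$.
\end{lem}

\begin{proof}
If $i_b$ of the conditions are located at $b$, they are independent functionals on $\cO_b/z^{\rho i_b}\cO_b$. Since $\sum_b\rho i_b\le n+1$, Hermite interpolation shows that $\cP_n$ maps onto the product of these spaces.
\end{proof}

Let $M\subset\cP_n$ have codimension $m$, and assume
\begin{equation}\label{eq:weak}
n+1\ge\rho(m+1).
\end{equation}
The set $I_b$ of orders of vanishing at $b$ of the non-zero elements of $M$ is a subset of $\{0,\dots,n\}$ with $n+1-m$ elements. We call the other $m$ elements \emph{gaps}. Among $m+1$ disjoint blocks of $\rho$ consecutive integers, one contains no gap. So there is a least $e_b$ such that $e_b,\dots,e_b+\rho-1\in I_b$. Define
\begin{equation}\label{eq:Vb}
V_b=M+z^{e_b}\cO_b=M+z^{e_b+\rho}\cO_b .
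\end{equation}
The two expressions agree because $M$ has elements of orders $e_b,\dots,e_b+\rho-1$.

\begin{prop}\label{prop:hull}
Each $V_b\subset\cO_b$ is defined by one-point conditions at $b$. Taken together, these form a $\rho$-admissible system of at most $m$ conditions.
\end{prop}

\begin{proof}
Let $g_1<\dots<g_{\mu_b}$ be the gaps below $e_b$. Then $V_b$ has codimension $\mu_b$ in $\cO_b$. Since $z^{g_i}\notin M+z^{g_i+1}\cO_b$, there is a one-point condition of order $g_i$ satisfied by $M$, and hence by $V_b$. These $\mu_b$ conditions are independent, so they define $V_b$.

By the minimality of $e_b$, each $g_i$ is immediately preceded by at most $\rho-1$ consecutive elements of $I_b$. Hence $g_i<\rho i$.

Suppose that $\sum_b\mu_b>m$. Taking an initial segment of the conditions at each point, we obtain a $\rho$-admissible system of exactly $m+1$ conditions satisfied by $M$. By Lemma \ref{lem:indep} and \eqref{eq:weak}, they are independent on $\cP_n$. This is impossible, because $M$ has codimension $m$.
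\end{proof}

The \emph{hull} of $M$ is
\[ \widehat M=\{y\in\cP_n: y\in V_b\text{ for all }b\in\Cset\cup\{\infty\}\}. \]

\section{OPERATORS PRESERVING POLYNOMIAL SUBSPACES}

Let $T=\sum p_jD^j$ be a non-zero operator of order at most $\rho$, and let $b\in\Cset$. Put
\[ N_b(T)=\max_j\,(j-\ord_bp_j). \]
With $N=N_b(T)$, we have for all integers $j$
\[ Tz^j=\chi(j)\,z^{j-N}+O(z^{j-N+1}), \]
where the indicial polynomial $\chi$ is non-zero and has degree at most $\rho$. Its degree equals $\rho$ only if $N=\rho-\ord_bp_\rho$.

\begin{lem}\label{lem:roots}
Suppose that $N>0$ and that $T$ preserves a subspace $Y\subset\Cset((z))$ whose set of orders $I$ is bounded below. Then, in each residue class modulo $N$ that meets $I$, the least element of $I$ is a root of $\chi$.
\end{lem}

\begin{proof}
If $y\in Y$ has order $j$ and $\chi(j)\ne0$, then $Ty\in Y$ has order $j-N$.
\end{proof}

\begin{prop}\label{prop:local}
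Let $M\subset\cP_n$ have codimension $m$, and let $0\neq T\in\cD_\rho(M)$. Assume either \eqref{eq:bound}, or that \eqref{eq:weak} holds and $p_\rho$ has no pole at $b$. Then $N_b(T)\le\rho$ and $T(V_b)\subset V_b$.
\end{prop}

\begin{proof}
Suppose that $N=N_b(T)>\rho$. Put $d=\rho$ under the first assumption and $d=\rho-1$ under the second. In both cases
\[ \deg\chi\le d,\qquad N\ge d+1,\qquad n+1\ge(d+1)(m+1). \]
The last inequality shows that $I_b$ contains $d+1$ consecutive integers. These lie in distinct classes modulo $N$, so $\chi$ has $d+1$ roots by Lemma \ref{lem:roots}. This is a contradiction, and hence $N\le\rho$. By \eqref{eq:Vb},
\[ T(V_b)=T(M+z^{e_b+\rho}\cO_b)\subset M+z^{e_b}\cO_b=V_b. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subspace}]
Let $T\in\cD_\rho(M)$ and $y\in\widehat M$. By Proposition \ref{prop:local}, the rational function $Ty$ lies in $V_b\subset\cO_b$ for every $b$, including $\infty$. It is therefore a polynomial of degree at most $n$, and it belongs to $\widehat M$. Proposition \ref{prop:hull} gives the required description of $\widehat M$. A non-empty $\rho$-admissible system contains a condition of order less than $\rho$, which gives the second assertion.

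Now let $m\ge1$ and $n=(\rho+1)m+\rho-1$, and put
\[ M=\langle x^j: 0\le j\le n,\ j\not\equiv\rho \bmod{(\rho+1)}\rangle . \]
This space has codimension $m$. It contains $x^j$ and $x^{n-j}$ for $j<\rho$, so it satisfies no one-point condition of order less than $\rho$. The operator $x^{-1}D^\rho$ preserves $M$, but sends $x^\rho$ to $\rho!/x$.
\end{proof}

From now on we write $\vartheta=xD$.

\begin{proof}[Proof of Corollary \ref{cor:hyper}]
Necessity follows from Theorem \ref{thm:subspace}. For the converse, a translation or the substitution $y\mapsto x^ny(1/x)$ lets us assume that the condition is located at $0$. Let $g<\rho$ be its order. For a suitable polynomial $h$ with $h(0)\ne0$, the condition says that the coefficient of $x^g$ in $hy$ vanishes. Let $V\subset\Cset[[x]]$ be the hyperplane that it defines. The operator
\[ T_1=h^{-1}x^{-g-1}\,\vartheta(\vartheta-1)\cdots(\vartheta-g+1)\,(\vartheta-2g-1)\,h \]
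has order $g+1\le\rho$ and preserves $V$, while $T_1x^g$ has a pole at $0$.

We correct $T_1$ away from $0$ by using the operators
\[ E_l=D^l\prod_{i=0}^{\rho-l-1}(n-i-\vartheta),\qquad 0\le l\le\rho . \]
Each $E_l$ maps $\cP_n$ into $\cP_{n-\rho}$. When its coefficients are evaluated at $x=0$, it becomes a non-zero multiple of $D^l$. Hence $T_1=\sum_l f_lE_l$ with $f_l\in\Cset((x))$.

Let $T$ be obtained by deleting from each $f_l$ the powers $x^j$ with $j>\rho$. Then $T-T_1$ maps $\Cset[[x]]$ into $x^{\rho+1}\Cset[[x]]\subset V$. So $T$ preserves $V$, and $Tx^g$ has a pole. Moreover, $T$ maps $\cP_n$ to Laurent polynomials of degree at most $n$. Therefore $T$ preserves $M=V\cap\cP_n$ but not $\cP_n$.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:finite}}\label{sect:finite}

For $T$ as in \eqref{eq:T}, put $\delta(T)=\max_j(\deg p_j-j)$. At infinity we have
\begin{equation}\label{eq:infty}
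Tx^j=\chi_\infty(j)\,x^{j+\delta(T)}+\text{lower order terms},
\end{equation}
where $\chi_\infty$ is a non-zero polynomial of degree at most $\rho$.

\begin{lem}\label{lem:crit}
Suppose that $\delta(T)\le0$, that $\Lambda$ is not constant, and that $T$ preserves a subspace $U\subset\Cset[x]$ of finite codimension. If $U$ has an element of degree $j$ and $\Lambda(j)\ne\Lambda(i)$ for $0\le i<j$, then $j$ is not missing. In particular, $T$ is exceptional.
\end{lem}

\begin{proof}
By \eqref{eq:Lambda}, $T$ is triangular in a basis of $U$ ordered by degree. Thus $\Lambda(j)$ is an eigenvalue on $U\cap\cP_j$ but not on $U\cap\cP_{j-1}$, and a corresponding eigenvector has degree $j$. For all large $j$, the space $U$ has an element of degree $j$, and $|\Lambda(j)|>|\Lambda(i)|$ for $0\leq i<j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose $n+1-m$ eigenpolynomials of distinct degrees at most $n$, and let $M$ be their span. Under either set of hypotheses, \eqref{eq:weak} holds and $\dim M\ge\rho+1$.

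If $\delta(T)>0$, then by \eqref{eq:infty} the degree of each eigenpolynomial is a root of $\chi_\infty$. This gives too many roots, so $\delta(T)\le0$. An eigenpolynomial of degree $j$ then has eigenvalue $\Lambda(j)$. If $\Lambda$ were constant, an equation of order $\rho$ would have $\rho+1$ independent solutions. Proposition \ref{prop:local} gives $N_b(T)\le\rho$ for all $b\in\Cset$, so $p_\rho$ has no finite pole. This proves (i).

Put
\[ U=\{y\in\Cset[x]: y\in V_b\text{ for all }b\in\Cset\}. \]
By Proposition \ref{prop:hull}, $U$ is defined by a $\rho$-admissible system of $\mu\le m$ conditions. By Proposition \ref{prop:local}, $T(U)\subset U$. This proves (ii).

By Lemma \ref{lem:indep}, the conditions are independent on $\cP_{\rho\mu-1}$, so $U$ has an element of every degree $j\ge\rho\mu$. Lemma \ref{lem:crit} now gives (iii), and shows that $T$ is exceptional.

To see that \eqref{eq:bound} is optimal, take $T=x^{-1}D^\rho+xD$, for which
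\[ Tx^j=jx^j+j(j-1)\cdots(j-\rho+1)\,x^{j-\rho-1}. \]
If $j\not\equiv\rho \bmod (\rho+1)$, the monomials $x^j,x^{j-\rho-1},\dots$ with non-negative exponents span an invariant space with distinct eigenvalues. So $j$ is not missing. If $j\equiv\rho$ and an eigenpolynomial of degree $j$ existed, the lowest exponent of that residue class occurring in it would be one of $0,\dots,\rho-1$, which is absurd. Thus the missing degrees are exactly the $j\equiv\rho\bmod(\rho+1)$. There are infinitely many, and only $m$ of them are at most $(\rho+1)m+\rho-1$.

For \eqref{eq:bound2}, take $T=D^\rho+\frac1{2x}D^{\rho-1}+xD$, for which
\[ Tx^j=jx^j+j(j-1)\cdots(j-\rho+2)\,(j-\rho+\tfrac32)\,x^{j-\rho}. \]
By the same argument, the missing degrees are the $j\equiv\rho-1\bmod\rho$. Only $m$ of them are at most $\rho m+\rho-2$.
\end{proof}

Finally, we justify Remark 1. The operator
\[ T=\Big(x^2+x+\frac3x\Big)D^2+(6-x)D-\frac6x \]
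satisfies $T1=-6/x$ and
\begin{gather*}
Tx=-x,\qquad T(x^2+1)=8x,\\
Tx^3=3x^3+18(x^2+1),\qquad Tx^4=8x^4+30x^3+36x .
\end{gather*}
It therefore has eigenpolynomials of degrees $1,2,3,4$, and the degree $0$ is missing. It is not exceptional, because its leading coefficient has a pole.

\section{CONJUGACY IN THE WEYL FIELD}

Let $\cA=\Cset[x][D]$ be the Weyl algebra, let $\cR=\Cset(x)[D]$, and let $\cF$ be their common skew field of fractions. We write $G_1\sim G_2$ if $G_1$ and $G_2$ are conjugate in $\cF$. The anti-automorphism of $\cA$ defined by
\[ x^\flat=D,\qquad D^\flat=x \]
extends to an involution of $\cF$ and respects $\sim$.

Give $(x,D)$ one of the weights $(0,1)$, $(1,0)$, $(1,-1)$, $(-1,1)$. In each case the associated graded ring of $\cA$ is a domain, so the weighted degree extends to a homomorphism $\cF^*\to\mathbb Z$. Such a homomorphism is invariant under conjugation. On $\cR$ these four degrees are, respectively, the order $\rho(\cdot)$, the coefficient degree $s(\cdot)$, and the functions $\delta$ and $N_0$ used above. The involution exchanges them in pairs:
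\begin{equation}\label{eq:swap}
\rho(G^\flat)=s(G),\qquad \delta(G^\flat)=N_0(G).
\end{equation}

Below, the kernel of an operator means its space of analytic solutions near a generic point.

\begin{lem}\label{lem:conj}
Let $X,X_0\in\cR$ have positive order. Then $X_0$ is Darboux connected to $X$ if and only if $X_0\sim X$. If this holds, and $X-\lambda$ is irreducible in $\cR$ for every $\lambda\in\Cset$, then $X_0=gXg^{-1}$ for some $g\in\Cset(x)$.
\end{lem}

\begin{proof}
Darboux connected operators are clearly conjugate. Conversely, let $X_0=GXG^{-1}$. The left ideal $\{A\in\cR: AG\in\cR\}$ is non-zero; let $A$ generate it, and put $B=AG$. Since $AX_0G=BX\in\cR$, we have $AX_0=X_1A$ for some $X_1\in\cR$. It follows that $X_1B=BX$.

The finite-dimensional space $\ker A$ is $X_0$-invariant, so it is annihilated by $f(X_0)$ for some non-zero polynomial $f$. Thus $f(X_0)=A'A$ with $0\neq A'\in\cR$. From
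\[ X_0A'A=A'AX_0=A'X_1A \]
we get $X_0A'=A'X_1$. Hence $X_0L=LX$ with $L=A'B$.

Now assume irreducibility. If $L$ has positive order, the $X$-invariant space $\ker L$ contains an eigenfunction of $X$, say with eigenvalue $\lambda$. Then $L$ and $X-\lambda$ have a common right factor of positive order. So $L=L_1(X-\lambda)$, and $X_0L_1=L_1X$. By induction, we may take $L$ of order zero.
\end{proof}

In general $T^\flat$ is not a differential operator. The next lemma shows that it is conjugate to one when $T$ is exceptional.

\begin{lem}\label{lem:dual}
Suppose that $T\in\cR$ preserves a subspace $U\subset\Cset[x]$ defined by independent one-point conditions of orders $g_1,\dots,g_\mu$. Then $T^\flat\sim\widehat T$ for some $\widehat T\in\cR$ such that
\begin{enumerate}
\item[(i)] the coefficients of $\widehat T$ have poles at no more than $g_1+\dots+g_\mu$ points of $\Cset$;
\item[(ii)] $\widehat T$ preserves a subspace of finite codimension in $\Cset[x]$.
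\end{enumerate}
\end{lem}

\begin{proof}
Write the conditions as $\ell_i(y)=(\phi_i(D)y)(b_i)=0$, where $\phi_i$ is a polynomial of degree $g_i$. The functions
\[ u_i(\zeta)=\ell_i(e^{x\zeta})=\phi_i(\zeta)e^{b_i\zeta} \]
are linearly independent. For $A\in\cA$ we have $\ell_i(Ae^{x\zeta})=(A^\flat u_i)(\zeta)$. Expanding in powers of $\zeta$, we see that $A(\Cset[x])\subset U$ if and only if $A^\flat$ belongs to
\[ J=\{B\in\cA: Bu_1=\dots=Bu_\mu=0\}. \]
If $A(\Cset[x])\subset U$, then also $TA(\Cset[x])\subset U$. An element of $\cR$ that preserves $\Cset[x]$ lies in $\cA$, so $TA\in\cA$. Therefore $JT^\flat\subset J$.

Define $K\in J$ by
\[ Ky=e^{-(b_1+\dots+b_\mu)x}\,\Wr(u_1,\dots,u_\mu,y). \]
It has order $\mu$, and its leading coefficient $\tau$ is a non-zero polynomial of degree at most $\sum g_i$. Right division of any $B\in J$ by $K$ leaves a remainder of order less than $\mu$ that annihilates every $u_i$. The remainder is thus zero, and $BK^{-1}\in\Cset[x,1/\tau][D]$. Taking $B=KT^\flat$, we find that $\widehat T=KT^\flat K^{-1}$ lies in $\cR$ and satisfies (i).

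For (ii), let
\[ \widehat U=\{y\in\Cset(x): (BK^{-1})y\in\Cset[x]\text{ for all }B\in J\}. \]
This space is $\widehat T$-invariant, because $(BK^{-1})\widehat T=(BT^\flat)K^{-1}$. The choice $B=K$ shows that $\widehat U\subset\Cset[x]$. Finally, $\widehat U$ contains $K(\Cset[x])$, which has elements of all large degrees by \eqref{eq:infty}.
\end{proof}

We shall obtain irreducibility from the usual Newton polygon argument.

\begin{lem}\label{lem:irred}
Let $X=\sum_{j=0}^sa_j(x)\vartheta^j\in\cR$, with $\deg a_s\geq0$ and $\deg a_j\le\deg a_s$ for $0<j<s$. Suppose that $d=\deg a_0-\deg a_s$ is positive and prime to $s$. Then $X-\lambda$ is irreducible for every $\lambda\in\Cset$.
\end{lem}

\begin{proof}
Give $a(x)\vartheta^j$ the weight $s\deg a+dj$. Leading forms lie in the commutative ring $\Cset[x^{\pm1},\vartheta]$ and are multiplicative. The leading form of $X-\lambda$ is a unit times $\vartheta^s+\gamma x^d$ with $\gamma\ne0$. A proper factorization of $X-\lambda$ would give a proper factorization of this binomial, which is irreducible.
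\end{proof}

\section{PROOF OF THEOREM \ref{thm:darboux}}\label{sect:darboux}

We begin with the positive statement. By Theorem \ref{thm:GGM}, only the case $s=1$ has to be considered.

\begin{prop}\label{prop:linear}
An exceptional operator $T$ of coefficient degree one is Darboux connected to a Bochner operator.
\end{prop}

\begin{proof}
By Theorem \ref{thm:finite} and Lemma \ref{lem:dual}, $T^\flat\sim\widehat T$, where $\widehat T$ preserves a subspace $\widehat U\subset\Cset[x]$ of finite codimension. By \eqref{eq:swap}, $\widehat T=q_1D+q_0$ has order one.

At any $b\in\Cset$, the orders of the elements of $\widehat U$ include all large integers. Lemma \ref{lem:roots} therefore gives $N_b(\widehat T)\le1$. Thus $q_1$ is a polynomial and $q_0$ has at most simple poles. At a pole $b$ of $q_0$, the least order $\nu_b$ occurring in $\widehat U$ satisfies $q_1(b)\nu_b+\operatorname{res}_bq_0=0$, by the same lemma.

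With $g=\prod_b(x-b)^{\nu_b}$, the product being over these poles, we conclude that $g^{-1}\widehat Tg\in\cA$. Hence $T$ is conjugate to $T_0=(g^{-1}\widehat Tg)^\flat\in\cA$. Since $\delta(T_0)=\delta(T)\le0$, this is a Bochner operator. Lemma \ref{lem:conj} finishes the proof.
\end{proof}

The counterexamples will be conjugates of $X^\flat$, where $X$ has poles that no gauge transformation can remove. Call $b\in\Cset$ a \emph{cusp} of $X\in\cR$ if the leading coefficient of $X$ is finite and non-zero at $b$, and $X$ preserves a space
\[ Y_b=\Cset\psi+z\cO_b , \]
where $\psi\in\Cset((z))$ has a simple pole.

\begin{prop}\label{prop:machine}
Let $X=\sum_{j=0}^sa_j(x)\vartheta^j\in\cR$ have order $s\ge2$ and coefficient degree $\rho$. Assume that
\begin{enumerate}
\item all $a_j$ are regular at $0$, and $a_s(0)\ne0$;
\item $X-\lambda$ is irreducible for every $\lambda\in\Cset$;
\item $X$ has cusps $b_1,\dots,b_c$, with $c\ge1$, and its coefficients have no other poles in $\Cset$.
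\end{enumerate}
Then $X^\flat$ is conjugate to an exceptional operator of order $\rho$ and coefficient degree $s$. It is not conjugate to any element of $\cA$. If $c>\rho m^2$, it is not conjugate to any element of $\cR$ with at most $m$ missing degrees.
\end{prop}

\begin{proof}
Let $\pi=\prod_i(x-b_i)$. Each $\pi Y_{b_i}$ is a hyperplane of $\cO_{b_i}$ defined by a one-point condition of order one. The operator $\pi X\pi^{-1}$ preserves the space of polynomials satisfying these $c$ conditions. By Lemma \ref{lem:dual}, $X^\flat\sim T$ for some $T\in\cR$ that preserves a subspace of finite codimension in $\Cset[x]$.

By \eqref{eq:swap}, $T$ has order $\rho$ and coefficient degree $s$. By \eqref{eq:swap} and (1), we also have $\delta(T-\lambda)=N_0(X-\lambda)=0$ for every $\lambda$. This says that $\delta(T)\le0$ and that $\Lambda$ is not constant. Hence $T$ is exceptional, by Lemma \ref{lem:crit}.

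We claim that every $X_0\in\cR$ conjugate to $X$ has a pole at each cusp $b$. By (2) and Lemma \ref{lem:conj}, $X_0=gXg^{-1}$ with $g\in\Cset(x)$. So $X_0$ has the same leading coefficient as $X$, and preserves $gY_b$. The set of orders of $gY_b$ is
\[ \{e-1,\ e+1,\ e+2,\ \dots\},\qquad e=\ord_bg . \]
If $X_0$ had no pole at $b$, then $N_b(X_0)=s$ and its indicial roots would be $0,\dots,s-1$. But $e-1$ and $e+s$ are the least orders in their classes modulo $s$, so both are indicial roots by Lemma \ref{lem:roots}. They differ by $s+1$, which proves the claim.

If $X^\flat\sim T_1\in\cA$, then $T_1^\flat\in\cA$ is a conjugate of $X$ without poles, contrary to the claim.

Suppose instead that $X^\flat\sim T_1$, where $T_1\in\cR$ has at most $m$ missing degrees. Then $T_1$ has order $\rho$. By Theorem \ref{thm:finite}, it preserves a space defined by at most $m$ one-point conditions, each of order less than $\rho m$. Lemma \ref{lem:dual} yields a conjugate of $X$ in $\cR$ with poles at no more than $\rho m^2$ points. The claim then gives $c\le\rho m^2$.
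\end{proof}

To exhibit cusps we use the variable $t=\log x$, in which $\vartheta=d/dt$.

\begin{proof}[Proof of Theorem \ref{thm:darboux}(a)]
It remains to treat $2\le s\le\rho$ with $\rho\ge3$. Put
\[ w=\frac{x+1}{2(x-1)}=\frac1t+\frac t{12}+\cdots \]
and
\[ X=(\vartheta-w)\,\vartheta^{s-2}\,(\vartheta+w)+(x-1)\,B\,(x-1), \]
where
\[
B=\begin{cases}
x^{s-3} & \text{if }\rho=s,\\
x^{s-1} & \text{if }\rho=s+1,\\
x^{\rho-s-2}(\vartheta^s+x) & \text{if }\rho\ge s+2.
\end{cases}
\]
Write $X=\sum a_j\vartheta^j$. The first summand of $X$ is monic in $\vartheta$, and its coefficients are regular on the Riemann sphere except at $1$. In the three cases, the pair $(\deg a_s,\deg a_0)$ equals
\[ (0,\,s-1),\qquad (0,\,s+1),\qquad (\rho-s,\,\rho-s+1), \]
and $\deg a_j\le\deg a_s$ for $0<j<s$. Hence the coefficient degree of $X$, which is $\max_j(\deg a_j+j)$, equals $\rho$. Lemma \ref{lem:irred} gives condition (2) of Proposition \ref{prop:machine}. Condition (1) holds, with $a_s(0)\in\{1,2\}$.

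The only pole is at $x=1$, where $a_s(1)=1$. Let $\cO=\Cset[[t]]$ and $Y=\Cset t^{-1}+t\cO$. Both $\vartheta+w$ and $x-1$ map $Y$ into $\cO$. Both $\vartheta-w$ and $x-1$ map $\cO$ into $Y$. The operators $\vartheta^{s-2}$ and $B$ preserve $\cO$. So $X$ preserves $Y$, and $1$ is a cusp. Proposition \ref{prop:machine} provides the required operator.
\end{proof}

For part (b) we need arbitrarily many cusps with the order and the coefficient degree fixed. Let $u=t-t_0$, and suppose that $V\in\Cset(x)$ has the expansion
\begin{equation}\label{eq:DG}
V=\frac2{u^2}+v_0+O(u^2)
\end{equation}
at $b=e^{t_0}$. A direct calculation shows that $\vartheta^2-V$ preserves $\Cset u^{-1}+u\,\Cset[[u]]$. If $f$ is a polynomial and $F$ is a local primitive of $f$ with respect to $t$, then
\[ (\vartheta+f)^2-V=e^{-F}(\vartheta^2-V)e^{F}. \]
So $b$ is a cusp of $(\vartheta+f)^2-V$. Moreover, if $\deg V$ is odd and positive, this operator satisfies condition (2). This follows from Lemma \ref{lem:irred}, because $\vartheta\mapsto\vartheta+f$ defines an automorphism of $\cR$.

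\begin{proof}[Proof of Theorem \ref{thm:darboux}(b)]
Fix $c>\rho m^2$. If $\rho$ is odd, let $d=\rho$ and $f=0$. If $\rho$ is even, let $d=3$ and $f=x^{\rho/2}$. Put $P(x)=(x-1)^2x^{d-2}$, and consider
\[ \Phi=\kappa\sum_{i=1}^cP(e^{t_i})+\sum_{i<j}\frac1{2\sinh^2\frac12(t_i-t_j)} \]
on the real domain $-1<t_1<\dots<t_c<1$.

Let $\gamma=\min\{P(e),P(e^{-1})\}>0$. Since $P(1)=0$, we can choose a point of the domain where $\sum_iP(e^{t_i})<\gamma/2$. Then choose $\kappa>0$ so large that $\Phi<\kappa\gamma$ at this point. At every boundary point, the lower limit of $\Phi$ is at least $\kappa\gamma$. Hence $\Phi$ attains a minimum at an interior point $(t_1,\dots,t_c)$.

With $b_i=e^{t_i}$, define
\[ V=\kappa P(x)+\sum_{i=1}^c\frac{2b_ix}{(x-b_i)^2}
=\kappa P(e^t)+\sum_{i=1}^c\frac1{2\sinh^2\frac12(t-t_i)} . \]
In the expansion of $V$ at $t_i$, the coefficient of $t-t_i$ is $\partial\Phi/\partial t_i=0$. So \eqref{eq:DG} holds at every $b_i$. The degree of $V$ is the odd number $d$.

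Thus $X=(\vartheta+f)^2-V$ satisfies conditions (1)--(3) of Proposition \ref{prop:machine}, with $c$ cusps, and its coefficient degree is $\rho$. That proposition completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Write \eqref{eq:example} as $T=x^2D^2+H$, where
\[ H=e^x\,x^{-3}\vartheta(\vartheta-2)(\vartheta-4)\,e^{-x}. \]
The operator $x^{-3}\vartheta(\vartheta-2)(\vartheta-4)$ preserves the power series with no linear term. So $H$ preserves the series with $y'(0)=y(0)$, and $x^2D^2$ does so as well. Hence $T$ preserves $\langle x+1,x^2,\dots,x^j\rangle$ for every $j\geq1$. Its diagonal entries $\Lambda(j)=j^2-j-1$, $j\geq1$, are distinct, which gives the eigenpolynomials.

Conjugating the identity
\[ (\vartheta-1)D^3=x^{-3}\vartheta(\vartheta-2)(\vartheta-4)(\vartheta-1) \]
by $e^x$ gives $\Psi(D-1)^3=H\Psi$, where $\Psi=x(D-1)-1$. Put $z=x-1$ and $L=D-1/z$. Then $\Psi^\flat=zL$, and therefore $LH^\flat L^{-1}=z^3$. Also $(x^2D^2)^\flat=x^2D^2=x^2(D+1/z)L$. It follows that
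\[ LT^\flat L^{-1}=\Big(D-\frac1z\Big)x^2\Big(D+\frac1z\Big)+z^3=\Big(\vartheta+\frac12\Big)^2-V, \]
where
\[ V=\frac14-(x-1)^3+\frac{2x}{(x-1)^2}. \]
This $V$ has degree three and satisfies \eqref{eq:DG} at its only pole $x=1$. By Proposition \ref{prop:machine}, $T$ is not conjugate to any element of $\cA$.
\end{proof}

\end{document}
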